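# Generators of quasi-coherent sheaves and a question of Hall and Rydh

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall and Rydh asked whether an algebraic stack whose quasi-coherent sheaves are generated by one vector bundle has a finite flat cover by a quasi-affine scheme. We prove this for all quasi-compact, quasi-separated stacks with affine stabilizers at closed points. The previous general results required normality. We also determine when the category of quasi-coherent sheaves has a generator of finite type, locally free or not. For an algebraic space, this happens exactly when the space is quasi-affine.

## 1. Introduction

All schemes, algebraic spaces and algebraic stacks are quasi-compact and quasi-separated. A quasi-coherent sheaf $G$ on $X$ is a *generator* if every quasi-coherent sheaf is a quotient of a direct sum of copies of $G$. The stack $X$ has the *1-resolution property* if some vector bundle is a generator.

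A stack with a finite locally free cover by a quasi-affine scheme has this property. Hall and Rydh asked about the converse [HR, Question 7.4]; see also [DHM, Question 1.2].

> Does every algebraic stack with the 1-resolution property admit a finite flat cover by a quasi-affine scheme? Is every algebraic space with the 1-resolution property quasi-affine?

The stabilizers must be restricted. For an elliptic curve $E$ over a field, $\mathcal O_{BE}$ is a generator, but $BE$ has no finite cover by a scheme.

### Previous results

To my knowledge, the best results are those of Deshmukh, Hogadi and Mathur. Assuming affine stabilizers at closed points, they answered the question positively for:

* noetherian, quasi-excellent, **normal** stacks [DHM, Theorem 1.3];
* integral **normal** stacks over $\mathbb Q$ [DHM, Theorem 1.5];
* noetherian **normal** J-2 schemes, and schemes with an ample family of line bundles [DHM, Theorem 3.13 and Proposition 3.4].

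The non-normal case was left open even for varieties over a field [DHM, Question 3.6 and Remark 3.7]. The difficulty is that quasi-affineness does not descend from the normalization.

### New results

**Theorem A.** *Let $X$ be an algebraic stack with affine stabilizers at closed points. Then $X$ has the 1-resolution property if and only if there is a finite locally free surjection $W\to X$ with $W$ a quasi-affine scheme.*

There is no normality, noetherian, excellence or characteristic hypothesis. Our second theorem also drops local freeness of the generator.

**Theorem B.** *Let $X$ be an algebraic stack with separated diagonal and affine stabilizers. The following are equivalent.*

1. *$\operatorname{QCoh}X$ has a generator of finite type.*
2. *$\operatorname{QCoh}X$ has a generator of finite presentation.*
3. *$X$ has finite diagonal, and its coarse moduli space is a quasi-affine scheme.*

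An algebraic space is its own coarse space, and the structure sheaf of a quasi-affine scheme is a generator. So Theorem B contains the following.

**Corollary C.** *For an algebraic space $X$, the following are equivalent: $X$ is a quasi-affine scheme; $X$ has the 1-resolution property; $\operatorname{QCoh}X$ has a generator of finite type.*

In particular, a noetherian scheme $X$ is quasi-affine if and only if $\operatorname{QCoh}X$ has a noetherian generator.

### Method

The starting point is Kanda's proof that, in a Grothendieck category with a noetherian generator, every minimal atom is represented by a compressible object [Ka, Theorem 3.1]. He combines two facts. The generator has finite length at the point in question, and it maps nontrivially into every nonzero subobject, however small. One of its finitely many composition factors must therefore survive such a map.

We apply this idea to the fibre of a generator $G$ at an arbitrary point $x$. For each ideal $I$ not vanishing at $x$, we obtain a "compression" $G\to IG\subset G$ that is not nilpotent at $x$ (§3). If $G$ is a vector bundle, the characteristic polynomial then gives a global function separating $x$ from $V(I)$. For general $G$ there is no characteristic polynomial, and §4 constructs a substitute. Theorem A uses only the immediate, locally free case of §4.

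As in [DHM], we pass from schemes to stacks by proving separatedness, taking the coarse space, and using the slicing method of Kresch and Vistoli [KV].

## 2. Results used

A geometric point is a morphism $\operatorname{Spec}k\to X$ with $k$ algebraically closed. We write $X_f$ for the nonvanishing locus of a global function $f$. A scheme is quasi-affine if and only if it is covered by affine opens of the form $X_f$.

**(F1)** A stack with the resolution property and affine stabilizers at closed points has affine diagonal [To], [Gr, Theorem A].

**(F2)** Every point of a stack $X$ has a residual gerbe, whose inclusion in $X$ is quasi-affine [R1, Theorem B.2]. Hence $B\operatorname{Aut}(x)\to X$ is quasi-affine for every geometric point $x$.

**(F3)** Let $X$ have quasi-finite separated diagonal. The following hold [R3, Theorems A–D and Appendix B].

* (a) Every quasi-coherent sheaf is a filtered colimit of finitely presented ones.
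* (b) There is a finite, finitely presented surjection from a scheme to $X$.
* (c) We have $X=\varprojlim X_\lambda$, with affine transition maps and $X_\lambda$ of finite presentation over $\mathbb Z$.

For such limits, finitely presented sheaves, their homomorphisms, vector bundles, and finite finitely presented surjections descend to large $\lambda$. If the limit is an algebraic space, is a scheme, is quasi-affine, is separated, or has affine diagonal, then so does $X_\lambda$ for large $\lambda$.

**(F4)** A stack $X$ with finite inertia has a coarse space $\pi:X\to M$ [KM], [R2, §6]. The map $\pi$ is a separated universal homeomorphism and is bijective on isomorphism classes of geometric points. It satisfies $\pi_*\mathcal O_X=\mathcal O_M$, and its formation commutes with flat base change. If $X$ is of finite type over $\mathbb Z$, then so is $M$, and $\pi$ is proper.

There is an étale surjection $M'\to M$, with $M'$ affine, such that $X\times_MM'$ has a finite locally free cover by an affine scheme. Any stack with such a cover has affine coarse space. Consequently, if $Y\to X$ is affine, then $Y$ has finite inertia and the map of coarse spaces is affine.

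**(F5)** Let $Y\to M$ be a finite surjection of algebraic spaces. If every finite subset of $Y$ lies in an affine open subscheme, the same holds for $M$ [Gr, Theorem B]; see also [Ko, Corollary 48]. In particular, $M$ is a scheme if $Y$ is quasi-affine.

**(F6)** Let $S$ be a noetherian affine scheme. Given finitely many subschemes $Z_i\subset\mathbb P^s_S$ and finitely many points of $\mathbb P^s_S$, there is a homogeneous form of positive degree that vanishes at none of the points and does not vanish identically on any positive-dimensional irreducible component of any fibre of any $Z_i\to S$ [GLL, Theorem 5.1].

## 3. Compressing a generator

The first lemma is standard; compare [Gr, §1].

**Lemma 3.1.** *Let $g:Y\to X$ be a morphism of stacks.*

*(a) If $g$ is quasi-affine and $G$ is a generator on $X$, then $g^*G$ is a generator on $Y$.*

*(b) Suppose that $Y$ is a quasi-affine scheme, $g$ is finite and finitely presented, and $\mathcal O_X\to g_*\mathcal O_Y$ is locally a split injection of modules. Then $g_*\mathcal O_Y$ is a generator. The splitting condition holds if $g$ is finite locally free and surjective.*

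*Proof.* For (a), the map $g^*g_*F\to F$ is surjective for every quasi-coherent $F$ on $Y$, and $g_*F$ is a quotient of a sum of copies of $G$.

For (b), let $F$ be quasi-coherent on $X$. Evaluation at $1$ gives a surjection $\mathcal Hom(g_*\mathcal O_Y,F)\to F$. Its source is $g_*F'$ for a quasi-coherent $F'$ on $Y$. Now $F'$ is globally generated, and $g_*$ is exact and preserves direct sums. ∎

**Lemma 3.2.** *Let $G$ be a generator of finite type on $X$. Let $x:\operatorname{Spec}k\to X$ be a geometric point with affine stabilizer $H$. Then the group scheme $H$ is finite and acts faithfully on $x^*G$.*

*Proof.* By (F2) and Lemma 3.1, every representation of $H$ is a quotient of a sum of copies of $x^*G$. Every element of $k[H]$ is a matrix coefficient of the regular representation. So the matrix coefficients of $x^*G$ span $k[H]$. Hence $k[H]$ is finite-dimensional, and $H\to\operatorname{GL}(x^*G)$ is a closed immersion. ∎

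Let $G$ be finitely presented and put $G^\vee=\mathcal Hom(G,\mathcal O_X)$. For a geometric point $x:\operatorname{Spec}k\to X$, define
$$S_G(x)=\operatorname{im}\bigl(x^*G\longrightarrow\operatorname{Hom}_k(x^*(G^\vee),k)\bigr).$$
This is the quotient of the fibre detected by local homomorphisms $G\to\mathcal O_X$. It is a finite-dimensional module over $k\otimes_{\mathbb Z}\operatorname{End}(G)$, and its formation commutes with extension of $k$. If $G$ is a vector bundle, then $S_G(x)=x^*G$.

**Lemma 3.3 (compression).** *Let $G$ be a finitely presented generator, $I\subset\mathcal O_X$ a quasi-coherent ideal, and $x$ a geometric point outside $V(I)$. There is $\varphi\in\operatorname{End}(G)$ with $\varphi(G)\subset IG$ that is not nilpotent on $S_G(x)$.*

*Proof.* Since $G$ generates $\mathcal O_X$, some map $G\to\mathcal O_X$ is nonzero at $x$. Thus $S_G(x)\ne0$. Choose a simple quotient $T$ of this $k\otimes\operatorname{End}(G)$-module.

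The set $J=\{\varphi:\varphi(G)\subset IG\}$ is a two-sided ideal of $\operatorname{End}(G)$. Since $G$ is a generator,
$$\sum_{\varphi\in J}\varphi(G)=IG.$$
Since $x^*(IG)\to x^*G$ is surjective, it follows that $JT=T$.

By Burnside's theorem, $k\otimes\operatorname{End}(G)\to\operatorname{End}_k(T)$ is surjective. The image of $k\otimes J$ is a nonzero two-sided ideal of $\operatorname{End}_k(T)$, so it is everything. Hence some $\varphi\in J$ has nonzero trace on $T$. This $\varphi$ is not nilpotent on $T$, nor therefore on $S_G(x)$. ∎

## 4. From endomorphisms to functions

**Proposition 4.1.** *Let $X$ be of finite presentation over $\mathbb Z$, with finite inertia, and suppose that its coarse space $M$ is a scheme. Let $U=\operatorname{Spec}A\subset M$ be open, and let $I\subset\mathcal O_M$ be a coherent ideal with $V(I)=M\setminus U$.*

*Let $G$ be coherent on $X$, and let $\varphi\in\operatorname{End}(G)$ satisfy $\varphi(G)\subset IG$. If $\varphi$ is not nilpotent on $S_G(x)$, then there is $f\in\Gamma(M,\mathcal O_M)$ with $\pi(x)\in M_f\subset U$.*

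Such an $M_f$ is a principal open of $U$, so it is affine.

*Proof when $G$ is a vector bundle.* On the open and closed locus where $G$ has the same rank as at $x$, take a non-leading coefficient of the characteristic polynomial of $\varphi$ that is nonzero at $x$. Extend it by zero. This element of $\Gamma(X,\mathcal O_X)=\Gamma(M,\mathcal O_M)$ vanishes outside $U$, because $\varphi$ does. ∎

The rest of this section proves the general case. We use Deligne's formula [St, Tag 01YB]: for coherent sheaves $F,F'$ on $M$,
$$\operatorname{Hom}_U(F|_U,F'|_U)=\varinjlim_n\operatorname{Hom}_M(I^nF,F').\tag{1}$$

Choose ring generators $h_0=1,h_1,\dots,h_m$ of $A$. By (1), after replacing $(I,\varphi)$ with $(I^N,\varphi^N)$, we may assume:
$$\text{multiplication by each $h_j$ on $U$ extends to a homomorphism } I\to\mathcal O_M.\tag{2}$$

### 4.1. Specialization of eigenvalues

For a geometric point $y$ of $M$, lift $y$ to $X$ and let $E(y)$ be the finite set of eigenvalues of $\varphi$ on $S_G(y)$. By (F4), this set is independent of the lift. It is compatible with embeddings of algebraically closed fields.

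**Lemma 4.2.** *Let $(O,\mathfrak m)$ be a valuation ring with algebraically closed fraction field $K$ and residue field $k$. Let $v:\operatorname{Spec}O\to M$ have generic and special geometric points $v_K$ and $v_k$.*

*(a) We have $E(v_K)\subset O$, and every element of $E(v_k)$ is the reduction of an element of $E(v_K)$.*

*(b) If $v_K$ lies in $U$ and $v_k$ does not, then $e\in\mathfrak m$ and $h_j(v_K)e\in O$ for all $e\in E(v_K)$ and all $j$.*

*Proof.* By (F3b), choose a finite surjection $Y\to X$ from a scheme. Since $Y\to M$ is proper and surjective, $v$ lifts to $Y$, and hence to $X$. Using this lift, put
$$L=\operatorname{im}\bigl(v^*G\to\operatorname{Hom}_O(v^*(G^\vee),O)\bigr).$$
This module is finitely generated and torsion-free, hence free. The endomorphism $\varphi$ acts on it, and $L\otimes K=S_G(v_K)$.

The evaluation pairing factors through $L\times v^*(G^\vee)$. Reducing modulo $\mathfrak m$ shows that $S_G(v_k)$ is a $\varphi$-equivariant quotient of $L\otimes k$. Considering the characteristic polynomial of $\varphi$ on $L$ proves (a).

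In case (b), the ideal $IO$ is generated by the image $\tau$ of a local section of $I$, and $0\ne\tau\in\mathfrak m$. By (2), $h_j(v_K)\tau\in O$. Since $\varphi(L)\subset\tau L$, every $e\in E(v_K)$ lies in $\tau O$. This proves (b). ∎

Part (a) is the reason for using $S_G$. On the full fibres of a coherent sheaf, new eigenvalues can appear under specialization.

### 4.2. A function controlled by the eigenvalues

For a prime $\mathfrak p$ of $A$, fix an algebraic closure $\Omega_{\mathfrak p}$ of $\kappa(\mathfrak p)$. Write $a(\mathfrak p)\in\Omega_{\mathfrak p}$ for the image of $a\in A$, and $E_{\mathfrak p}\subset\Omega_{\mathfrak p}$ for the set of eigenvalues at this geometric point. Define:

* $R_{\mathfrak p}$, the subring generated by all $h_j(\mathfrak p)e$ with $0\le j\le m$ and $e\in E_{\mathfrak p}$;
* $C_{\mathfrak p}$, the integral closure of $R_{\mathfrak p}$ in $\Omega_{\mathfrak p}$;
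* $\mathfrak b_{\mathfrak p}=\sqrt{E_{\mathfrak p}C_{\mathfrak p}}$, an ideal of $C_{\mathfrak p}$.

All three are stable under $\operatorname{Aut}(\Omega_{\mathfrak p}/\kappa(\mathfrak p))$. By [AM, Lemma 5.14], every element of $\mathfrak b_{\mathfrak p}$ satisfies a monic equation with non-leading coefficients in $E_{\mathfrak p}R_{\mathfrak p}$.

**Lemma 4.3.** *Let $D=A/\mathfrak p$, with normalization $\widetilde D$, and let $a\in A$.*

*(a) The elements of $C_{\mathfrak p}$ are integral over $D$. If $\mathfrak b_{\mathfrak p}\ne0$, then $\mathfrak b_{\mathfrak p}\cap\widetilde D\ne0$.*

*(b) If $\mathfrak n\subset\mathfrak b_{\mathfrak p}$ is a finitely generated ideal of $C_{\mathfrak p}$, then $\mathfrak n^n a(\mathfrak p)\subset\mathfrak b_{\mathfrak p}$ for all large $n$.*

*(c) Let $\mathfrak q'$ be a prime of $\widetilde D$ contracting to $\mathfrak q\subset A$, and suppose $a(\mathfrak q)\in\mathfrak b_{\mathfrak q}$. Then $Q(a(\mathfrak p))\in\mathfrak q'$ for some monic polynomial $Q$ with non-leading coefficients in $\mathfrak b_{\mathfrak p}\cap\widetilde D$.*

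*Proof.* (a) By Lemma 4.2(a), $E_{\mathfrak p}$ lies in every valuation ring of $\Omega_{\mathfrak p}$ containing $D$. This gives integrality. Given a nonzero element of $\mathfrak b_{\mathfrak p}$, multiply its conjugates over $\kappa(\mathfrak p)$. In positive characteristic, raise the product to a sufficiently high power of the characteristic. The result is a nonzero element of $\mathfrak b_{\mathfrak p}\cap\kappa(\mathfrak p)\subset\widetilde D$.

(b) If $a$ is an integer polynomial of degree at most $l$ in the $h_j$, then
$$(E_{\mathfrak p}C_{\mathfrak p})^{l+1}a(\mathfrak p)\subset E_{\mathfrak p}C_{\mathfrak p}.$$
Some power of $\mathfrak n$ lies in $E_{\mathfrak p}C_{\mathfrak p}$, so the claim follows.

(c) Let $D^+$ be the integral closure of $D$ in $\Omega_{\mathfrak p}$, and choose a prime $\mathfrak q^+$ of $D^+$ over $\mathfrak q'$. Its residue field is an algebraic closure of $\kappa(\mathfrak q)$, which we identify with $\Omega_{\mathfrak q}$. Let $\sigma:D^+\to\Omega_{\mathfrak q}$ be the reduction map.

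Apply Lemma 4.2(a) to a valuation ring of $\Omega_{\mathfrak p}$ dominating $D^+_{\mathfrak q^+}$. It gives $E_{\mathfrak q}\subset\sigma(E_{\mathfrak p})$, and therefore
$$E_{\mathfrak q}R_{\mathfrak q}\subset\sigma(E_{\mathfrak p}R_{\mathfrak p}).$$
So a monic equation for $a(\mathfrak q)$ lifts to a monic polynomial $Q_0$ with non-leading coefficients in $\mathfrak b_{\mathfrak p}$ and $Q_0(a(\mathfrak p))\in\mathfrak q^+$.

Let $Q$ be the product of the conjugates of $Q_0$, raised to a high power of the characteristic if that is positive. Its non-leading coefficients lie in $\mathfrak b_{\mathfrak p}\cap\widetilde D$, and $Q_0$ divides $Q$ in $D^+[t]$. Hence $Q(a(\mathfrak p))\in\mathfrak q^+\cap\widetilde D=\mathfrak q'$. ∎

**Lemma 4.4.** *For every finite set $T\subset\operatorname{Spec}A$, there is $a\in A$ such that, for all $\mathfrak p\in T$,*
$$a(\mathfrak p)\in\mathfrak b_{\mathfrak p},\qquad\text{and}\qquad a(\mathfrak p)\ne0\ \text{ whenever }\ \mathfrak b_{\mathfrak p}\ne0.$$

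*Proof.* We use noetherian induction on the closure of $T$. The empty case is trivial.

Choose $\mathfrak p\in T$ minimal under inclusion. Put $T_1=T\setminus\{\mathfrak p\}$ and $\mathfrak j=\bigcap_{\mathfrak q\in T_1}\mathfrak q$, with $\mathfrak j=A$ if $T_1$ is empty. Then $\mathfrak j\not\subset\mathfrak p$.

The domain $D=A/\mathfrak p$ is finitely generated over $\mathbb Z$. So $\widetilde D$ is finite over $D$, and the conductor $\mathfrak c$ is nonzero. Thus
$$\mathfrak a=\mathfrak j\mathfrak c$$
is a nonzero ideal of $\widetilde D$ contained in $\mathfrak jD$.

Let $T_2$ be the set of contractions to $A$ of the minimal primes of $\mathfrak a$ in $\widetilde D$. Each strictly contains $\mathfrak p$. The closure of $T_1\cup T_2$ is therefore strictly smaller than that of $T$. By induction, choose $a\in A$ that works for $T_1\cup T_2$, and put $\alpha=a(\mathfrak p)$.

Apply Lemma 4.3(c) at each minimal prime of $\mathfrak a$. Multiply the resulting polynomials together, multiply by $t$, and take a high power. We obtain
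$$Q=t^d+c_1t^{d-1}+\dots+c_d,\qquad d\ge1,\quad c_i\in\mathfrak b_{\mathfrak p}\cap\widetilde D,\quad Q(\alpha)\in\mathfrak a.$$

Let $\Lambda$ be the subring generated by the $c_i$, and let $\mathfrak n=(c_1,\dots,c_d)\subset\Lambda$. The element $t^d$ lies in $\mathfrak n\cdot\Lambda[t]/(Q)$. So for each $n\ge1$,
$$t^{dn}\equiv\sum_{i<d}r_{n,i}t^i\pmod{Q\Lambda[t]},\qquad r_{n,i}\in\mathfrak n^n.$$
Put $\beta=\sum_{i<d}r_{n,i}\alpha^i$. For large $n$, Lemma 4.3(b) gives
$$\beta\in\mathfrak b_{\mathfrak p},\qquad\text{while}\qquad\beta-\alpha^{dn}\in\mathfrak a.\tag{3}$$

If $\beta=0$ and $\mathfrak b_{\mathfrak p}\ne0$, choose nonzero elements $c\in\mathfrak b_{\mathfrak p}\cap\widetilde D$ and $\gamma\in\mathfrak a\subset D$. By Lemma 4.3(b), $c^l\gamma\in\mathfrak a\cap\mathfrak b_{\mathfrak p}$ for large $l$. Replace $\beta$ by this nonzero element. Then (3) still holds.

Since $\mathfrak a\subset\mathfrak jD$, we can lift $\beta-\alpha^{dn}$ to some $z\in\mathfrak j$. The element $a^{dn}+z$ has value $\beta$ at $\mathfrak p$ and value $a(\mathfrak q)^{dn}$ at each $\mathfrak q\in T_1$. So it works for $T$. ∎

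### 4.3. Proof of Proposition 4.1

Since $\varphi$ vanishes on the fibres outside $U$, the point $\pi(x)$ is a prime $\mathfrak p_0$ of $A$. By hypothesis $E_{\mathfrak p_0}$ contains a nonzero element, so $\mathfrak b_{\mathfrak p_0}\ne0$. Apply Lemma 4.4 to $\mathfrak p_0$ and the minimal primes of $A$. We obtain $a\in A$ with $a(\mathfrak p_0)\ne0$ and $a(\mathfrak p)\in\mathfrak b_{\mathfrak p}$ for every minimal $\mathfrak p$.

Let $\Gamma\subset\mathbb P^1_M$ be the scheme-theoretic closure of the graph of $a$, and let $t$ be the affine coordinate. Over $U$, the map $\Gamma\to M$ is an isomorphism.

Let $z\in\Gamma$ lie over $M\setminus U$. It is a specialization of some minimal prime $\mathfrak p$ of $A$. Realize this specialization by a valuation ring $(O,\mathfrak m)$ of $\Omega_{\mathfrak p}$. Lemma 4.2(b) gives $R_{\mathfrak p}\subset O$ and $E_{\mathfrak p}\subset\mathfrak m$. Hence $C_{\mathfrak p}\subset O$ and $\mathfrak b_{\mathfrak p}\subset\mathfrak m$. Thus $a(\mathfrak p)\in\mathfrak m$, so $z$ lies on the section $t=0$.

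It follows that $\Gamma\subset\mathbb A^1_M$. Being affine and proper over $M$, it is $\operatorname{Spec}_M\mathcal B$ for a coherent algebra $\mathcal B$. Since $t$ vanishes at every point over $V(I)$, we have $t^r\in\Gamma(M,I\mathcal B)$ for some $r\ge1$.

By (1), the identification $\mathcal B|_U=\mathcal O_U=I|_U$ extends to a homomorphism $I^n\mathcal B\to I$ for some $n\ge1$. Let $f$ be the image of $t^{rn}$. Then $f$ vanishes outside $U$, and $f|_U=a^{rn}$. Hence $\pi(x)\in M_f\subset U$. ∎

## 5. Proof of Theorem B

We do not need a generator to remain a generator under noetherian approximation. It is enough to descend finitely many of its compressions.

**Lemma 5.1.** *Let $X=\varprojlim_{\lambda\ge0}X_\lambda$, with affine transition maps and $X_\lambda$ of finite presentation over $\mathbb Z$. Suppose that $X_0$ has finite inertia and that its coarse space $M_0$ is a scheme. If $X$ has a finitely presented generator $G$, then the coarse space $M_\lambda$ of $X_\lambda$ is quasi-affine for large $\lambda$.*

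*Proof.* By (F4), the $M_\lambda$ are schemes with affine transition maps. We may assume that $G$ comes from a coherent sheaf $G_0$ on $X_0$, which is a vector bundle if $G$ is. Write $G_\lambda$ for its pullbacks.

Fix a geometric point $x:\operatorname{Spec}k\to X$, with images $x_\lambda$. We claim that
$$S_{G_\lambda}(x_\lambda)=S_G(x)\quad\text{for large }\lambda.\tag{4}$$
Lift $x_0$ to a smooth chart $\operatorname{Spec}B_0\to X_0$. Let $\operatorname{Spec}B_\lambda$ and $\operatorname{Spec}B$ be the pullbacks of this chart, and let $N_0$ be the $B_0$-module given by $G_0$.

The kernel of $N_0\otimes k\to S_{G_\lambda}(x_\lambda)$ is the common kernel of the functionals induced by $\operatorname{Hom}_{B_0}(N_0,B_\lambda)$. These kernels decrease with $\lambda$. Their intersection is the kernel of $N_0\otimes k\to S_G(x)$, because
$$\operatorname{Hom}_{B_0}(N_0,B)=\varinjlim\operatorname{Hom}_{B_0}(N_0,B_\lambda).$$
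Since $N_0\otimes k$ is finite-dimensional, they stabilize. This proves (4).

Choose an affine open $U_0\subset M_0$ containing the image of $x$, and a coherent ideal $I$ defining its complement. Lemma 3.3 gives $\varphi\in\operatorname{End}(G)$ with image in $IG$ that is not nilpotent on $S_G(x)$.

For large $\lambda$, it descends to $\varphi_\lambda\in\operatorname{End}(G_\lambda)$. The induced map $G_\lambda\to G_\lambda/IG_\lambda$ vanishes on $X$, so it vanishes after increasing $\lambda$. By (4) and Proposition 4.1, there is a function $f$ on $M_\lambda$ such that $(M_\lambda)_f$ is affine and contains the image of $x$. This remains true when $\lambda$ increases.

Finitely many of the resulting opens $X_f$ cover $X$. For large $\lambda$, the corresponding opens cover $X_\lambda$, and hence $M_\lambda$. So $M_\lambda$ is quasi-affine. ∎

**Proposition 5.2.** *Let $X$ have separated diagonal, affine stabilizers, and a generator of finite type. Then $X$ has finite diagonal. Moreover $X=\varprojlim X_\lambda$ as in (F3c), where each $X_\lambda$ has finite diagonal and quasi-affine coarse space.*

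*Proof.* By Lemma 3.2, the diagonal is quasi-finite, so (F3) applies. By (F3a), the generator is a quotient of a finitely presented sheaf, which is again a generator.

Choose a finite, finitely presented surjection $Y\to X$ from a scheme. By Lemma 3.1(a), $Y$ has a finitely presented generator. Write $Y$ as a limit of schemes of finite type over $\mathbb Z$ with affine transition maps. Lemma 5.1 shows that $Y$ is quasi-affine, and in particular separated.

The composite $Y\to X\to X\times X$ also factors as $Y\to Y\times Y\to X\times X$, so it is universally closed. Since $Y\to X$ is surjective, the diagonal of $X$ is universally closed. It is also separated and quasi-finite, hence finite.

Write $X=\varprojlim X_\lambda$ as in (F3c). For large $\lambda$, the diagonal of $X_\lambda$ is proper and affine, hence finite. Also $Y\to X$ descends to a finite surjection $Y_\lambda\to X_\lambda$ with $Y_\lambda$ quasi-affine. The surjection $Y_\lambda\to M_\lambda$ is proper and quasi-finite, hence finite. By (F5), $M_\lambda$ is a scheme. A second application of Lemma 5.1 completes the proof. ∎

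*Proof of Theorem B.* Clearly (2) implies (1). If (1) holds, apply Proposition 5.2. By (F4), the coarse space $M$ of $X$ is affine over the quasi-affine scheme $M_\lambda$. This gives (3).

Assume (3). Choose $M'\to M$ as in (F4), and let $p:X'=X\times_MM'\to X$. Since $M$ is separated and $M'$ is affine, $p$ is affine. It is also faithfully flat. By Lemma 3.1(b), $X'$ has a vector bundle generator $V'$.

The map $p^*p_*V'\to V'$ is surjective. By (F3a), there is a finitely presented sheaf $G$ with a map $G\to p_*V'$ such that $p^*G\to V'$ is surjective. So $p^*G$ is a generator on $X'$.

Let $F$ be quasi-coherent on $X$, and put $H=\pi_*\mathcal Hom(G,F)$. By flat base change, $H|_{M'}$ is the sheaf associated with $\operatorname{Hom}(p^*G,p^*F)$. The evaluation map $G\otimes\pi^*H\to F$ is therefore surjective after pullback to $X'$, and hence surjective. Since $M$ is quasi-affine, $H$ is globally generated. Thus $G$ is a generator, proving (2). ∎

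## 6. Proof of Theorem A

The next proposition is the slicing argument of [KV], carried out over $\mathbb Z$ using (F6).

**Proposition 6.1.** *Let $X$ be of finite presentation over $\mathbb Z$, with finite diagonal and quasi-affine coarse space $M$. Let $V$ be a vector bundle of constant positive rank on whose geometric fibres the stabilizer group schemes act faithfully. Then there is a finite locally free surjection $W\to X$ with $W$ a quasi-affine scheme.*

*Proof.* We may assume that $X$ is nonempty. Put
$$V_+=V\oplus\mathcal O_X,\qquad n=\operatorname{rk}V_+,\qquad\delta=\dim M,\qquad N=n+\delta.$$

**Step 1: a projective bundle whose stabilizers are mostly trivial.** Let $P\to X$ be the bundle of lines in $\mathcal Hom(\mathcal O_X^N,V_+)$. It has relative dimension $r=nN-1$. Let $B\subset P$ be the closed locus of non-surjective maps. It has codimension $N-n+1$ in each geometric fibre, so its fibres have dimension
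$$b=r-\delta-1.$$

The stabilizer of a geometric point of $P\setminus B$ acts on the fibre of $V_+$ through a character. The character is trivial because of the summand $\mathcal O_X$. By faithfulness, the stabilizer is trivial. Hence $P\setminus B$ is an algebraic space.

**Step 2: some $\mathcal O_P(d)$ with $d>0$ is globally generated.** Choose $M'\to M$ as in (F4), and a finite locally free cover $Y\to X\times_MM'$ with $Y$ affine. Put $P'=P\times_MM'$ and $P_Y=P\times_XY$.

A point of $P'$ has finitely many preimages in the projective $Y$-scheme $P_Y$. Some section of a positive power of $\mathcal O(1)$ vanishes at none of them. Take its norm along $P_Y\to P'$ on an open and closed neighbourhood where this cover has constant degree, and extend by zero. This is a section of a positive power of $\mathcal O_{P'}(1)$ that is nonzero at the given point.

By quasi-compactness, some $\mathcal O_{P'}(d)$ is globally generated. Let $\rho:P\to M$ be the projection. Flat base change shows that $\rho^*\rho_*\mathcal O_P(d)\to\mathcal O_P(d)$ is surjective. Since $M$ is quasi-affine, $\rho_*\mathcal O_P(d)$ is globally generated, and hence so is $\mathcal O_P(d)$.

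Finitely many generating sections define an $M$-morphism $u:P\to\mathbb P^s_M$ with $u^*\mathcal O(1)=\mathcal O_P(d)$. For each geometric point $x$ of $X$, the map $u_x:\mathbb P^r_k\to\mathbb P^s_k$ is finite, because $d>0$.

Since $P\to M$ is proper, $Z_0=u(P)$ and $Z_0'=u(B)$ are closed. Since $X\to M$ is a universal homeomorphism, their geometric fibres over $M$ are the sets $u_x(\mathbb P^r_k)$ and $u_x(B_x)$. These have dimensions $r$ and $b$.

**Step 3: slicing.** Embed $M$ as an open subscheme of an affine scheme $S$ of finite type over $\mathbb Z$. Using (F6), choose forms $F_1,\dots,F_r$ of positive degree successively, putting
$$Z_i=Z_{i-1}\cap V(F_i),\qquad Z_i'=Z_{i-1}'\cap V(F_i).$$
We require that $V(F_i)$ contain no positive-dimensional component of a fibre of $Z_{i-1}$ or $Z'_{i-1}$, and no generic point of $Z'_{i-1}$.

Then $Z_r\to M$ and $Z'_b\to M$ have finite fibres. In particular $\dim Z'_b\le\delta$. Each of the remaining $r-b=\delta+1$ cuts lowers the dimension of $Z'_i$ until it is empty. Hence $Z'_r=\varnothing$.

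**Step 4: the cover.** Let $W\subset P$ be the zero locus of $u^*F_1,\dots,u^*F_r$. Each geometric fibre $W_x\subset\mathbb P^r_k$ is finite and is cut out by $r$ forms of positive degree. It is therefore nonempty, and the forms are a regular sequence at each of its points.

By the fibrewise criterion for regular sequences [EGA, 11.3.8], $W\to X$ is flat. It is also representable, proper, quasi-finite and surjective. So it is a finite locally free surjection.

Since $Z'_r$ is empty, $W$ misses $B$, so $W$ is an algebraic space. The map $W\to M$ is proper and quasi-finite, hence finite. Therefore $W$ is a quasi-affine scheme. ∎

*Proof of Theorem A.* The "if" direction is Lemma 3.1(b).

Conversely, let $V$ be a vector bundle generator. By adding trivial bundles on open and closed substacks, we may assume that $V$ has constant positive rank. By (F1), $X$ has affine diagonal. Proposition 5.2 therefore gives $X=\varprojlim X_\lambda$, where each $X_\lambda$ has finite diagonal and quasi-affine coarse space.

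By Lemma 3.2, the stabilizers act faithfully on $V$. Equivalently, the frame bundle of $V$ is an algebraic space. By (F3), for large $\lambda$ the bundle $V$ descends to a vector bundle on $X_\lambda$ whose frame bundle is an algebraic space.

Proposition 6.1 now gives a finite locally free surjection $W_\lambda\to X_\lambda$ with $W_\lambda$ quasi-affine. Its pullback $W=W_\lambda\times_{X_\lambda}X$ is a finite locally free cover of $X$. It is affine over $W_\lambda$, hence quasi-affine. ∎

## 7. A consequence and a limitation

Lemma 3.1(b) and Corollary C give a descent theorem that needs neither flatness nor normality.

**Corollary 7.1.** *Let $g:Y\to X$ be a finite, finitely presented morphism of algebraic spaces such that $\mathcal O_X\to g_*\mathcal O_Y$ is locally a split injection of modules. If $Y$ is quasi-affine, then so is $X$.*

In Corollary C, generation of $\operatorname{QCoh}X$ cannot be weakened to generation of the standard $t$-structure.

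**Example 7.2.** Over a field, let $X$ be obtained from $\mathbb A^2\setminus\{0\}$ by gluing the punctured axes via $(t,0)\sim(0,t^{-1})$, as in [DHM, Example 3.5]. Every global function is constant on the glued curve. So $X$ is not quasi-affine, and by Corollary C it has no coherent generator.

Nevertheless, $\mathcal O_X$ generates the standard $t$-structure on $D_{\mathrm{qc}}(X)$. To prove this, suppose that $H^i(X,F)=0$ for all $i\le0$. We must show that $\mathcal H^i(F)=0$ for $i\le0$.

The function $f=xy$ descends to $X$, and both $X_f$ and $V(f)$ are affine. Since $H^i(X_f,F)=H^i(X,F)_f$, the sheaves $\mathcal H^i(F)$ for $i\le0$ are $f$-power torsion.

Put $K=\operatorname{Cone}(f:F\to F)[-1]$. Then $H^i(X,K)=0$ for $i\le0$. The cohomology sheaves of $K$ are quasi-coherent sheaves on the affine scheme $V(f^2)$, so $\mathcal H^i(K)=0$ for $i\le0$. Thus $f$ acts injectively on $\mathcal H^i(F)$ for $i\le0$, and these torsion sheaves vanish.

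This answers the closing question of [Ro], which asks for a non-quasi-affine scheme whose connective complexes are generated, under colimits and extensions, by one compact object. Since $X$ has an ample family of line bundles [DHM, Example 3.5], it also shows that the main theorem of [Ro] needs a notion of generation strong enough to give a generator of the heart.

## References

[AM] M. Atiyah and I. Macdonald, *Introduction to Commutative Algebra*, Addison-Wesley, 1969.

[DHM] N. Deshmukh, A. Hogadi and S. Mathur, *Quasi-affineness and the 1-resolution property*, arXiv:1809.05270.

[EGA] A. Grothendieck, *Éléments de géométrie algébrique* IV, troisième partie, Publ. Math. IHÉS 28 (1966).

[GLL] O. Gabber, Q. Liu and D. Lorenzini, *Hypersurfaces in projective schemes and a moving lemma*, Duke Math. J. 164 (2015); arXiv:1404.5366.

[Gr] P. Gross, *Tensor generators on schemes and stacks*, Algebr. Geom. 4 (2017). Numbering follows arXiv:1306.5418.

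[HR] J. Hall and D. Rydh, *Perfect complexes on algebraic stacks*, Compos. Math. 153 (2017); arXiv:1405.1887.

[Ka] R. Kanda, *Finiteness of the number of minimal atoms in Grothendieck categories*, J. Algebra 527 (2019).

[KM] S. Keel and S. Mori, *Quotients by groupoids*, Ann. of Math. 145 (1997).

[Ko] J. Kollár, *Quotients by finite equivalence relations*, arXiv:0812.3608.

[KV] A. Kresch and A. Vistoli, *On coverings of Deligne–Mumford stacks and surjectivity of the Brauer map*, Bull. London Math. Soc. 36 (2004); arXiv:math/0301249.

[Ro] G. Rossanigo, *Quasi-affine schemes and singly compactly generated $t$-structures*, arXiv:2606.19417.

[R1] D. Rydh, *Étale dévissage, descent and pushouts of stacks*, J. Algebra 331 (2011); arXiv:1005.2171.

[R2] D. Rydh, *Existence and properties of geometric quotients*, J. Algebraic Geom. 22 (2013); arXiv:0708.3333.

[R3] D. Rydh, *Noetherian approximation of algebraic spaces and stacks*, J. Algebra 422 (2015); arXiv:0904.0227.

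[St] The Stacks Project Authors, *The Stacks Project*.

[To] B. Totaro, *The resolution property for schemes and stacks*, J. Reine Angew. Math. 577 (2004); arXiv:math/0207210.
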